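\documentclass[12pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,lmodern,a4}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Que}[Thm]{Question}

\def\RR{{\mathbf R}}
\def\QQ{{\mathbf Q}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\IET}{\operatorname{IET}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\fo}[2]{\mathopen{[}#1,#2\mathclose{[}}

\begin{document}

\title{Presentations of groups of rectangle exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
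Cornulier and Lacourte proved that restricted shuffles generate the group $\Rec_d$ of rectangle exchange transformations. They asked whether there is a presentation on these generators with relators of bounded length. We give an explicit one in every dimension. The optimal length is $3$ for $d=1$ and $4$ for $d\ge2$. For a multirectangle with connected interior in dimension $d\ge 2$, a bounded presentation always exists, and length $4$ suffices exactly when the interior is simply connected. We also extend the ``jigsaw'' form of the generation theorem to dimension $3$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A {\bf rectangle exchange transformation} is a bijection of $\fo01^d$ that is a translation on each piece of some finite partition into rectangles. These transformations form a group $\Rec_d$, and $\Rec_1$ is the group $\IET$ of interval exchanges. Replacing the cube with a finite union $M$ of rectangles, or {\bf multirectangle}, gives a group $\Rec_d(M)$.

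\begin{Def}
Two rectangles $A,B$ are {\bf consecutive in direction $i$} if their $i$-th sides have the form $\fo ab$ and $\fo bc$, and their other sides coincide. The {\bf restricted shuffle} $\sigma_{A,B}$ translates $A$ by $(c-b)e_i$, translates $B$ by $(a-b)e_i$, and fixes all other points. Its support is $A\cup B$.
\end{Def}

Cornulier and Lacourte \cite[Theorem 1.2]{CL} proved that restricted shuffles generate $\Rec_d$, and deduced from this their results on the derived subgroup and the abelianization. They asked for a natural set of relators, and specifically whether relators of bounded length suffice \cite[Question 1.15]{CL}. This was left open even for $d=1$. Our main theorem answers the question.

\begin{Thm}\label{main}
For every $d\ge1$, the group $\Rec_d$ is presented by generators $[\sigma]$, one for each restricted shuffle $\sigma$, subject to the following relations.
\begin{enumerate}
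\item[(R1)] $[\sigma][\sigma^{-1}]=1$.
\item[(R2)] $[\sigma]=[\sigma'][\sigma'']$, if a coordinate hyperplane parallel to the direction of $\sigma$ cuts its support in two, and $\sigma',\sigma''$ are the restrictions of $\sigma$ to the two parts.
\item[(R3)] $[\sigma_{A,B\cup C}]=[\sigma_{A',C}][\sigma_{A,B}]$, if $A,B,C$ are consecutive in one direction and $A'=\sigma_{A,B}(A)$.
\item[(R4)] $[\tau][\sigma][\tau]^{-1}=[\sigma+v]$, if $\tau$ coincides on the support of $\sigma$ with the translation by a vector $v$.
\end{enumerate}
\end{Thm}

Here $\sigma+v$ is the shuffle $\sigma$ translated by $v$. The case $v=0$ of (R4) says that shuffles with disjoint supports commute.

These relators have length at most $4$, and we can say exactly when this is optimal. Let $M$ be a nonempty multirectangle with connected interior; this is the condition under which restricted shuffles generate $\Rec_d(M)$. Let $\ell(M)$ be the least $n$ such that $\Rec_d(M)$ has a presentation on these generators with relators of length at most $n$.

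\begin{Thm}\label{optimal}
If $d=1$, then $\ell(M)=3$. If $d\ge2$, then:
\begin{enumerate}[(a)]
\item $4\le\ell(M)<\infty$;
\item $\ell(M)=4$ if and only if the interior of $M$ is simply connected, and in this case {\rm(R1)--(R4)} present $\Rec_d(M)$;
\item $\ell(M)$ is unbounded as $M$ varies in $\RR^d$.
\end{enumerate}
\end{Thm}

Since \cite{CL}, progress on these groups has mostly concerned their homology: see Li \cite{Li}, Tanner \cite{Tanner}, Kupers, Lemann, Malkiewich, Miller and Sroka \cite{KLMMS}, and Lemann \cite{Lemann}. We do not use these results, and we know of no earlier bounded presentation of $\Rec_d$ over restricted shuffles.

The proof has two steps. We first construct, inside the abstractly presented group, elements that behave like transpositions of rectangles. The rules we establish for them resemble those in Bleak and Quick's presentation of Thompson's group $V$ \cite{BQ}. We then sort pieces by size, one coordinate at a time, which reduces every relation to a relation in finite symmetric groups. As in \cite{Vorobets} and \cite{CL}, sorting relies on a theorem of Elliott.

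The generation theorem has a second, more combinatorial refinement, in which the pieces may not be cut further. A partition into rectangles is {\bf setwise $\QQ$-free} if, for each $i$, the set of lengths of the $i$-th sides of its pieces is linearly independent over $\QQ$. The following is proved in \cite[Theorem 6.2]{CL} for $d=2$, and left open there for $d\ge3$.

\begin{Thm}\label{jigsaw}
Let $d\le3$. Let $f\in\Rec_d$ be a translation on each piece of a setwise $\QQ$-free partition $\cP$. Then $f=r_n\circ\dots\circ r_1$, where each $r_k$ is a restricted shuffle of two pieces of $r_{k-1}\circ\dots\circ r_1(\cP)$.
\end{Thm}

Some bound on $d$ is needed: Mackey's counterexample to Keller's conjecture \cite{Mackey} shows that the statement fails for $d\ge8$ (Remark \ref{keller}). We have not settled the remaining dimensions.

\begin{Que}
Does Theorem \ref{jigsaw} hold for $4\le d\le7$?
\end{Que}

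\medskip
{\bf Outline.} After the definitions in \S\ref{s_def}, we treat shuffles of a single direction in \S\ref{s_one}. Transpositions are constructed in \S\ref{s_transp}, and Theorem \ref{main} is proved in \S\ref{s_bulk}. The upper bounds of Theorem \ref{optimal} for $d\ge2$ are obtained in \S\ref{s_multi}, and the rest of that theorem in \S\ref{s_opt}. Finally \S\ref{s_jig}, which is independent of \S\S\ref{s_one}--\ref{s_opt}, proves Theorem \ref{jigsaw}.

\section{Precise main definitions}\label{s_def}

Intervals have the form $\fo ab$ with $a<b$. A {\bf rectangle} is a product $K=K_1\times\dots\times K_d$ of intervals, called its {\bf sides}. All partitions are finite. A {\bf grid} is a product of partitions of intervals, and its pieces are called cells. We use the following two results.

\begin{Thm}[{\cite[Theorem 1.2 and Corollary 7.4]{CL}}]\label{gen}
If a multirectangle $M$ has connected interior, then $\Rec_d(M)$ is generated by the restricted shuffles supported in $M$.
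\end{Thm}

\begin{Thm}[Elliott \cite{Elliott}; see also {\cite[Lemma 4.1]{Vorobets}}]\label{elliott}
Every finite set of positive reals lies in the additive semigroup generated by a finite $\QQ$-free set of positive reals.
\end{Thm}

Fix a nonempty multirectangle $M$ with connected interior. Let $G(M)$ be the group generated by symbols $[\sigma]$, for the restricted shuffles supported in $M$, subject to (R1)--(R4). These relations hold in $\Rec_d(M)$, so there is a surjection $G(M)\to\Rec_d(M)$.

Throughout, $G$ denotes $G(M)$, or a quotient of it through which this surjection factors, and $\pi:G\to\Rec_d(M)$ is the induced map. We let $G$ act on $M$ through $\pi$. Thus we write $gP$, and say that $g$ is a translation on $P$ when $\pi(g)$ is.

A {\bf pair} $(P,Q)$ consists of two disjoint rectangles in $M$ that are translates of each other. The {\bf transposition} $\tau_{P,Q}$ exchanges them by translation. A subrectangle of $P$, together with the corresponding subrectangle of $Q$, is a {\bf subpair}. The pair is {\bf aligned in direction $i$} if $Q$ is a translate of $P$ along $e_i$ and the smallest rectangle containing both lies in $M$.

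\section{Relations in a single direction}\label{s_one}

By (R3) and its inverse, if $A$ and $B$ are cut into slices perpendicular to the direction of $\sigma_{A,B}$, then $[\sigma_{A,B}]$ is a product of generators, each exchanging two slices. Together with (R2), this shows that every generator is a product of generators of the same direction, with arbitrarily small supports contained in its own.

An {\bf $i$-segment} of $M$ is a maximal segment in $M$ parallel to $e_i$. Let $\Rec^{(i)}(M)$ be the subgroup of $\Rec_d(M)$ preserving each $i$-segment. Let $G_i\le G$ be generated by the generators of direction $i$.

\begin{Lem}\label{onedir}
The map $\pi$ restricts to an isomorphism $G_i\to\Rec^{(i)}(M)$.
\end{Lem}

\begin{proof}
Call a rectangle that is a union of $i$-segments a column. Given an element of $\Rec^{(i)}(M)$, we can partition $M$ into columns on each of which it acts by an interval exchange of the $i$-th coordinate. This exchange permutes finitely many intervals, so it is a product of exchanges of consecutive intervals. This proves surjectivity, and does not use connectedness.

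Let $w$ be a word in generators of direction $i$ with $\pi(w)=1$. By (R2), there is a partition into columns such that we may assume each letter is supported in one column and has its full cross-section. Letters in different columns commute, so we may assume there is only one column.

Cut this column into slices so finely that each letter, when it is applied, exchanges two consecutive blocks of slices. Then $w$ can be rewritten as a product of exchanges of two consecutive slices. Let $s_j$ stand for exchanging the slices currently in positions $j$ and $j+1$. Our word in the $s_j$ is trivial in the symmetric group, since every slice returns to its place.

It remains to check that the Coxeter relations hold in $G$, starting from any order of the slices. The relation $s_j^2=1$ is (R1), and distant $s_j$ commute by (R4). For consecutive slices $A,B,C$, relation (R3) identifies $s_{j+1}s_j$ with the shuffle moving $A$ past $B\cup C$. So $s_j(s_{j+1}s_j)=(s_{j+1}s_j)s_{j+1}$ is (R4) for $\tau=\sigma_{A,B\cup C}$ and $\sigma=\sigma_{B,C}$.
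\end{proof}

This proves Theorem \ref{main} for $d=1$. If $(P,Q)$ is aligned in direction $i$, we write $t(P,Q)$ for the lift of $\tau_{P,Q}$ to $G_i$.

\begin{Lem}\label{short}
Let $Y\subset\RR$ be a finite union of intervals and $J\subset Y$ an interval. The group $\Rec_1(Y)$ is generated by arbitrarily short shuffles supported in $J$, together with transpositions of arbitrarily short intervals.
\end{Lem}

\begin{proof}
A transposition is a product of transpositions of shorter intervals. So we can lay the components of $Y$ end to end and assume that $Y$ is an interval. Then the group is generated by short shuffles, and a sufficiently short shuffle is conjugate by a transposition to one supported in $J$.
\end{proof}

\section{Lifting transpositions}\label{s_transp}

\subsection{Systems of transpositions}

\begin{Def}
A {\bf system of transpositions} in $G$ assigns to every pair an element $T(P,Q)\in G$, so that:
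\begin{enumerate}
\item[(T1)] $T(P,Q)$ is an involution lifting $\tau_{P,Q}$, equal to $t(P,Q)$ if the pair is aligned;
\item[(T2)] if $(P,Q)$ is partitioned into subpairs $(P^\alpha,Q^\alpha)$, then $T(P,Q)=\prod_\alpha T(P^\alpha,Q^\alpha)$;
\item[(T3)] if $g\in G$ is a translation on $P$ and on $Q$, then $gT(P,Q)g^{-1}=T(gP,gQ)$.
\end{enumerate}
\end{Def}

By (T3), we have $T(P,Q)=T(Q,P)$, and the elements attached to disjoint pairs commute. For pairwise disjoint translates $P_1,\dots,P_n$, it also shows that the $T(P_k,P_{k+1})$ satisfy the Coxeter relations and generate all the $T(P_k,P_l)$. So $\pi$ is injective on the group generated by the latter.

Say that a property of pairs holds {\bf locally} if every pair can be partitioned into subpairs, all of whose subpairs have the property.

\begin{Lem}\label{local}
Suppose that $T$ is defined locally, on a set of pairs closed under taking subpairs, and satisfies {\rm(T1)} and {\rm(T2)} there. Suppose that $G$ is generated as a monoid by elements $g$ for which, locally, both sides of {\rm(T3)} are defined and equal. Then $T$ extends to a system of transpositions.
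\end{Lem}

\begin{proof}
Refining partitions successively shows that every $g\in G$ satisfies (T3) locally. With (T2), this implies that the elements attached to disjoint pairs commute. We can therefore use (T2) to define $T$ on all pairs. Passing to a common refinement shows that the result does not depend on the partition, and the three properties follow.
\end{proof}

\subsection{The case of a rectangle}

In this subsection $M$ is a rectangle and $d\ge2$.

\begin{Prop}\label{boxsystem}
The group $G$ admits a system of transpositions.
\end{Prop}

An interval exchange of the side $M_i$, acting on the $i$-th coordinate, is an element of $\Rec^{(i)}(M)$. Let $E\le G$ be generated by the lifts of these elements to $G_i$, for $1\le i\le d$.

\begin{Lem}\label{commute}
The group $E$ normalizes each $G_j$. If $(P,Q)$ is aligned and $g\in G_j$ is the identity on $P\cup Q$, then $g$ commutes with $t(P,Q)$.
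\end{Lem}

\begin{proof}
The group $E$ is generated by shuffles $\tau$ whose support has the full cross-section of $M$. If $\tau$ has direction $i\ne j$, then (R2) cuts any generator of $G_j$ into generators on whose supports $\tau$ is a translation. So the first assertion follows from (R4).

For the second, conjugate by $E$ so that $P,Q$ are consecutive and $P\cup Q$ lies in a corner of $M$. By Lemma \ref{onedir}, we now have $t(P,Q)=[\sigma_{P,Q}]$. Every $j$-segment meets $M\smallsetminus(P\cup Q)$ in a segment, or not at all. So, by the same lemma, $g$ is a product of generators supported outside $P\cup Q$. These commute with $[\sigma_{P,Q}]$.
\end{proof}

For each $i$, choose finitely many disjoint subintervals of $M_i$ of equal length. The set $\cA$ of their products is an {\bf array}, and its elements are called cells. For aligned cells $p,q$ we write $t_{pq}=t(p,q)$.

\begin{Lem}\label{array}
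The map $\pi$ sends the group generated by the $t_{pq}$ isomorphically onto $\Sym(\cA)$.
\end{Lem}

\begin{proof}
The $t_{pq}$ along one line of cells satisfy the relations of the symmetric group, by Lemma \ref{onedir}. Those with disjoint supports commute, by Lemma \ref{commute}.

\emph{Squares.} Fix directions $i\ne j$, and call lines of cells in these directions rows and columns. Let $p,q,r,s$ form a square, with $p,q$ in one row, $s,r$ in another, and $q,r$ in one column. Let $e\in E\cap G_j$ exchange the $j$-th sides of $p$ and $s$. Then $et_{pq}e^{-1}=t_{sr}$. Also $e=t_{ps}t_{qr}g$, where $g\in G_j$ is the identity on $p\cup q$ and hence commutes with $t_{pq}$. This gives the first of the relations
\begin{equation}\label{square}
t_{qr}t_{pq}t_{qr}=t_{ps}t_{sr}t_{ps},\qquad t_{pq}t_{qr}t_{pq}=t_{sr}t_{ps}t_{sr},
\end{equation}
and the second follows by exchanging $i$ and $j$.

\emph{The braid relation.} Put $a=t_{pq}$, $b=t_{qr}$ and $z(p,q,r)=(ab)^3=(aba)(bab)$. We claim that $z(p,q,r)=1$.

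Let $p'$ be a third cell in the row of $p$ and $q$. Put $c=t_{pp'}$ and $D=bt_{p'q}b$. Since $b$ commutes with $c$ and $aca=t_{p'q}$, we have
\[(bab)c(bab)=D,\qquad (aba)c(aba)=aDa.\]
Relation \eqref{square}, for the square through $p',q,r$, writes $D$ in terms of cells other than $p$ and $q$. Thus $aDa=D$, and $z(p,q,r)$ commutes with $c$. But conjugation by $c$ takes $z(p,q,r)$ to $z(p',q,r)$. Hence $z(p,q,r)$ does not depend on $p$. By symmetry it does not depend on $r$, and we write it $z(q)$.

By \eqref{square}, $z(q)=z(s)$ for opposite corners of a square. So in a planar array with at least three rows and three columns, $z$ takes a constant value $z_0$. Conjugation by $a$ inverts $z_0=(ab)^3$. It also fixes $z_0$, which can be computed in two rows not containing $p$. Therefore $z_0^2=1$.

Now take any square, and halve its cells in both directions $i$ and $j$. This gives a $4\times4$ array, with a constant $z_0$. Each of $a,b$ is a product of four transpositions of quarter cells, and those belonging to different quarters commute. Hence $z(p,q,r)=z_0^4=1$.

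\emph{Conclusion.} Enumerate $\cA$ layer by layer, and recursively in the same way inside each layer, so that successive cells are aligned. The Coxeter presentation gives a homomorphism $\rho:\Sym(\cA)\to G$ with $\rho((p\;q))=t_{pq}$ for successive cells. Call an aligned pair good if this equality holds for it.

Among three cells in a line, if two pairs are good then so is the third. By \eqref{square}, if three sides of a square are good then so is the fourth. By induction on the dimension, aligned pairs within a layer are good. One pair joining two successive layers is good, so by squares all of them are. The rule for lines gives the remaining pairs. Thus $\rho$ is the required inverse of $\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boxsystem}]
If $P,Q$ are cells of an array, let $T(P,Q)$ be the lift of $\tau_{P,Q}$ given by Lemma \ref{array}. It does not depend on the array, since there is a smallest array containing $P$ and $Q$. So $T$ is defined locally, and it satisfies (T1). For (T2), write $T(P,Q)$ as a word in the $t_{pq}$ and subdivide all cells in the same way; factors belonging to different parts commute by Lemma \ref{commute}.

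By Lemma \ref{local}, it remains to check (T3) locally for $g\in G_j$. Call a rectangle small if each of its sides is shorter than a tenth of the corresponding side of $M$. Locally, $P$ is small, $g$ is a translation on $P$ and on $Q$, and $P,Q,gP,gQ$ are cells of one array. Some product $h$ of elements $t_{pq}$ of direction $j$ in this array satisfies $hP=gP$ and $hQ=gQ$. By Lemma \ref{array}, (T3) holds for $h$. Replacing $g$ with $h^{-1}g$, we may assume that $g$ is the identity on $P\cup Q$, and we must show that it commutes with $T(P,Q)$.

By Lemmas \ref{onedir} and \ref{short}, applied in thin columns, we may further assume that $g$ is supported in two small rectangles. For each $i$, choose an interval $R_i\subset M_i$ of the same length as $P_i$, disjoint from the $i$-th sides of these two rectangles and from $P_i$ and $Q_i$. In the array with sides $P_i,Q_i,R_i$, walk from $P$ to $\prod_iR_i$ and then to $Q$, changing one side at a time. Every intermediate cell has some side $R_i$, so $g$ is the identity on all the cells visited. By Lemma \ref{array}, $T(P,Q)$ is a product of elements $t_{pq}$ joining such cells. By Lemma \ref{commute}, these commute with $g$.
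\end{proof}

\section{The presentation: bulk of the proof}\label{s_bulk}

Again let $M$ be any multirectangle with connected interior. With Proposition \ref{boxsystem}, the next result proves Theorem \ref{main}.

\begin{Prop}\label{bulk}
If $G$ admits a system of transpositions, then $\pi$ is an isomorphism.
\end{Prop}

Fix a system $T$. We first extend (R4) to arbitrary conjugators.

\begin{Lem}\label{natural}
If $g\in G$ is the translation by $v$ on the support $K$ of a shuffle $\sigma$, then $g[\sigma]g^{-1}=[\sigma+v]$.
\end{Lem}

\begin{proof}
Let $i$ be the direction of $\sigma$. There are two homomorphisms $\Rec^{(i)}(K)\to G$: lift to $G_i$ and then conjugate by $g$, or translate by $v$ and then lift. They agree on transpositions, by (T1) and (T3).

Write $g$ as a word. Choose a grid on $K$ such that each letter, when applied, is a translation on the current image of each cell. By (R4), the two homomorphisms agree on shuffles supported in one cell. By Lemma \ref{short}, these shuffles and the transpositions generate $\Rec^{(i)}(K)$.
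\end{proof}

Fix a grid such that $M$ is a union of cells. A {\bf ruler} in direction $i$ is a refinement of the $i$-th partition of this grid whose set of lengths is $\QQ$-free. Rulers exist by Theorem \ref{elliott}. A refinement of a ruler is {\bf uniform} if intervals of equal length are cut in the same way.

Any ruler can be uniformly refined to a ruler whose endpoints include finitely many prescribed points. Indeed, first copy each prescribed cut into all intervals of the same length. Then use Theorem \ref{elliott} to cut the resulting intervals, in a way depending only on their length.

Given rulers $\cQ_1,\dots,\cQ_k$, call a rectangle $K\subset M$ {\bf adapted} to them if $K_i\in\cQ_i$ for all $i\le k$. Let $L(\cQ_1,\dots,\cQ_k)\le G$ be generated by the $T(P,Q)$ with $P,Q$ adapted, and by the $[\sigma]$ of direction $>k$ with adapted support. Every element of this group translates the pieces of some partition of $M$ into adapted rectangles onto adapted rectangles. This holds for the generators and passes to products.

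\begin{proof}[Proof of Proposition \ref{bulk}]
We show by descending induction on $k$ that $\pi$ is injective on every $L(\cQ_1,\dots,\cQ_k)$. For $k=0$ this group is $G$. For $k=d$ it is a product of symmetric groups, one for each size of cell, on which $\pi$ is injective.

Assume the assertion for some $k\ge1$, and fix $\cQ_1,\dots,\cQ_{k-1}$. From now on ``adapted'' refers to these rulers. The group $L=L(\cQ_1,\dots,\cQ_{k-1})$ is generated by three subgroups:
\begin{itemize}
\item $N$, generated by the adapted $T(P,Q)$;
\item $H$, generated by the adapted shuffles of direction $k$;
\item $V$, generated by the adapted shuffles of directions $>k$.
\end{itemize}
For a ruler $\cQ$ in direction $k$, put $L_\cQ=L(\cQ_1,\dots,\cQ_{k-1},\cQ)$, and let $\Omega=\bigcup_\cQ HL_\cQ$. By (T2) and (R2), the group $L_\cQ$ increases under uniform refinement. By (R2), each element of $V$ lies in some $L_\cQ$, so $HV\subset\Omega$.

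\emph{Step 1: $L=NHV$.} By (T2) and (T3), $N$ is normal in $L$. It suffices to show that adapted shuffles $\alpha$ of direction $k$ and $\sigma$ of direction $j>k$ commute modulo $N$. Let $I$ be the $j$-th side of the support of $\sigma$. Cut $\alpha$ by (R2), and $\sigma$ by (R3), into factors whose supports have $j$-th sides shorter than a fifth of $I$.

Given one factor of each, we can translate the support of the factor of $\sigma$ along $e_j$, within $I$, to a position disjoint from both supports. By Lemma \ref{natural}, this translation is realized by conjugation by an element of $N$. The translated factor commutes with the factor of $\alpha$, by (R4).

\emph{Step 2: $N\Omega\subset\Omega$.} Let $h\in H$ and $l\in L_\cQ$, and let $(P,Q)$ be adapted. Then $T(P,Q)hl=hul$, where
\[u=h^{-1}T(P,Q)h=\prod_\alpha T(P^\alpha,Q^\alpha)\]
for some pairwise disjoint adapted rectangles $P^\alpha,Q^\alpha$. Refine $\cQ$ uniformly so that the $k$-th sides of all these rectangles are unions of intervals of $\cQ$. This cuts them into slices. By $\QQ$-freeness, $P^\alpha$ and $Q^\alpha$ have the same number of slices of each thickness.

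Choose $b\in H$, a product of shuffles each supported in some $P^\alpha$, that rearranges the slices of each $P^\alpha$ into the order in which the thicknesses occur in $Q^\alpha$. By (T2) and (T3), the element $l'=b^{-1}ub$ is a product of elements $T(S,S')$, where $S$ is a slice of some $P^\alpha$ and $S'$ is a slice of $Q^\alpha$. So $l'\in L_\cQ$. By Lemma \ref{natural}, $b'=ubu^{-1}$ belongs to $H$. Since $l'=b^{-1}b'u$, we obtain $u=b'^{-1}bl'\in HL_\cQ$. Hence $hul\in\Omega$.

\emph{Step 3: injectivity.} By the first two steps, any $x\in L$ can be written $x=hl$ with $h\in H$ and $l\in L_\cQ$. Suppose that $\pi(x)=1$, so that $\pi(h)=\pi(l^{-1})$. Complete $\cQ_1,\dots,\cQ_{k-1},\cQ$ to a grid such that $l^{-1}$ is a translation on each cell in $M$. The images of the cells have their $k$-th sides in $\cQ$, and $h$ changes only the $k$-th coordinate. So $h$ permutes the cells, while preserving each $k$-segment.

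Thus $\pi(h)$ is a product of transpositions of cells aligned in direction $k$. By Lemma \ref{onedir} and (T1), $h$ is the product of the corresponding elements $T(P,Q)$. Therefore $x\in L_\cQ$, and $x=1$ by induction.
\end{proof}

\section{Presentations in multirectangles}\label{s_multi}

Let $d\ge2$. The proof of Theorem \ref{main} applies to every rectangle $B\subset M$. It gives a homomorphism $\Rec_d(B)\to G(M)$, written $f\mapsto\tilde f$, that sends each shuffle to its generator. Denote its image by $G_B$. These homomorphisms are compatible with inclusions, and $G_B$ commutes with $G_{B'}$ when $B\cap B'$ is empty.

Fix a grid such that $M$ is a union of cells, and call these cells {\bf rooms}. Two rooms are adjacent if they are consecutive in some direction. Let $\cK$ be the complex with a vertex for each room, an edge for each two adjacent rooms, and a square for each $2\times2$ block of rooms. It is the $2$-skeleton of the dual cube complex, onto which the interior of $M$ deformation retracts. So $\cK$ is connected and has the same fundamental group as the interior of $M$.

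A rectangle is {\bf tiny} if its sides are shorter than a tenth of the shortest side of a room. A {\bf link} is a pair $(P,Q)$ of tiny rectangles, each contained in a room, the two rooms being equal or adjacent. We put $\theta(P,Q)=\tilde\tau_{P,Q}$, the lift being taken in the union of these rooms.

The element $\theta(P,Q)$ is a product of at most $12d$ generators. Indeed, choose a translate $R$ of $P$ in these rooms whose sides are disjoint from those of $P$ and $Q$. Then $\tau_{P,Q}=\tau_{R,Q}\tau_{P,R}\tau_{R,Q}$. Each factor is a product of $2d-1$ aligned transpositions, and an aligned transposition is a product of at most two shuffles.

\begin{Lem}\label{link}
Let $B$ be a room or a union of two adjacent rooms, and let $(P,Q)$ be a link. If $f\in\Rec_d(B)$ is the identity on $P\cup Q$, then $\tilde f$ commutes with $\theta(P,Q)$.
\end{Lem}

\begin{proof}
Let $B'$ be the union of the rooms of $P$ and $Q$. The assertion is clear if $B$ and $B'$ are disjoint or nested. Otherwise we may write $B=C\cup C'$ and $B'=C\cup C''$ for distinct rooms, with $P\subset C$ and $Q\subset C''$. The group $G_C$ normalizes $G_B$, and $G_{C''}$ centralizes it. Conjugating by these two groups, we may assume that $P$ and $Q$ are consecutive. Then $\theta(P,Q)$ is a generator with support $P\cup Q$. The interior of $B\smallsetminus P$ is connected, so $f$ is a product of shuffles supported in $B\smallsetminus P$, by Theorem \ref{gen}. We conclude by (R4).
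\end{proof}

A {\bf chain} is a sequence $c=(P_0,\dots,P_m)$, with $m\ge1$, of pairwise disjoint rectangles such that each $(P_{k-1},P_k)$ is a link. It follows an edge path in $\cK$, possibly with pauses. Writing $\theta_k=\theta(P_{k-1},P_k)$, put
\[T(c)=\theta_m\cdots\theta_2\,\theta_1\,\theta_2\cdots\theta_m.\]
This is an involution lifting $\tau_{P_0,P_m}$. It has the following properties.
\begin{enumerate}[(i)]
\item If $c$ is the concatenation of $c'$ and $c''$, then $T(c)=T(c'')T(c')T(c'')$.
\item If a partition of $P_0$ divides $c$ into chains $c^\alpha$, then $T(c)=\prod_\alpha T(c^\alpha)$.
\item If all rooms visited by $c$ lie in a rectangle contained in $M$, then $T(c)=\tilde\tau_{P_0,P_m}$.
\end{enumerate}
The first two follow because disjoint links commute, by Lemma \ref{link}. The third is an identity in the group of that rectangle.

Choose closed edge paths $\gamma_1,\dots,\gamma_r$ generating the fundamental group of $\cK$, with $r=0$ if this group is trivial. Let $G$ be the quotient of $G(M)$ by the relations
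\begin{enumerate}
\item[(R5)] $T(c)=\theta(P_0,P_m)$, for each chain $c$ that follows some $\gamma_s$ without pauses.
\end{enumerate}
These relations hold in $\Rec_d(M)$ and have bounded length.

\begin{Prop}\label{multi}
The relations {\rm(R1)--(R5)} present $\Rec_d(M)$. In particular $\ell(M)<\infty$, and {\rm(R1)--(R4)} suffice when the interior of $M$ is simply connected.
\end{Prop}

\begin{proof}
By Proposition \ref{bulk}, it is enough to construct a system of transpositions in $G$.

We first show that $T(c)\in G$ depends only on the ends of $c$. By (i), we may replace a subchain with another that has the same ends and the same value of $T$, provided that the rectangles remain disjoint. By (iii), we can thus insert or delete a pause. In particular, we can replace an intermediate rectangle with an unused one in the same room. By (iii) and (R5), we can also replace a pause with a backtrack, the boundary of a square, or a loop $\gamma_s$, and conversely.

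Any two paths with the same ends are related by finitely many such moves. These moves require only finitely many unused rectangles. After a fine enough subdivision, which (ii) allows, every room has space for them. This proves the claim.

We can now put $T(P,Q)=T(c)$ whenever some chain $c$ joins $P$ to $Q$. This is defined locally, and (T2) follows from (ii). An aligned pair can locally be joined by a chain in one line of rooms, so (T1) follows from (iii).

Finally, $G$ is generated as a monoid by the $[\sigma]$ whose support is tiny and lies in a room or in two adjacent rooms. Let $B$ be the union of these rooms. Locally, $\sigma$ is a translation on $P$ and on $Q$, and each of $P,Q,\sigma P,\sigma Q$ lies in a room. Locally there is also a chain $(P,P_1,\dots,P_{m-1},Q)$ that begins and ends with a pause, and whose intermediate rectangles avoid the support of $\sigma$. Then $(\sigma P,P_1,\dots,P_{m-1},\sigma Q)$ is a chain.

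Conjugation by $[\sigma]$ takes each $\theta_k$ of the first chain to the corresponding element of the second. For a link that $\sigma$ fixes pointwise, this is Lemma \ref{link}. Any other link lies in $B$, where the identity holds in $G_B$. So (T3) holds locally, and Lemma \ref{local} applies.
\end{proof}

\section{The optimal length of relators}\label{s_opt}

We now complete the proof of Theorem \ref{optimal}.

\subsection{Dimension one}

The relations of length at most $2$ only identify the inverse of a generator with a generator. They define a free product of cyclic groups, in which shuffles with disjoint supports do not commute. So $\ell(M)\ge3$.

Conversely, impose all valid relations of length at most $3$. These include (R1) and (R3). The proof of Lemma \ref{onedir} uses (R4) in two cases only, which we now derive. Write an ordering of consecutive intervals as a word. Call two orderings neighbours if they differ by exchanging two consecutive blocks. Every triangle of neighbours gives a relation of length $3$.

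The first case is the relation for $\tau=\sigma_{A,B\cup C}$ and $\sigma=\sigma_{B,C}$. It is given by the cycle $ABC$, $ACB$, $CBA$, $BCA$. All four orderings are neighbours of $BAC$, so the cycle is filled by triangles. Inverting $\tau$ gives the analogous relation in which $\sigma$ is supported on the first interval of $\tau$.

The second case is the commutation of shuffles with disjoint supports. If the supports are adjacent, it is given by the cycle $ABCD$, $BACD$, $BADC$, $ABDC$. Every vertex of the path
\[BACD,\quad BCAD,\quad ADBC,\quad ABDC\]
is a neighbour of both $ABCD$ and $BADC$, so this cycle is filled too. If an interval $X$ separates the supports, let $\tau$ move the left support past $X$. By the first case, $\tau$ conjugates the left shuffle to a shuffle adjacent to the right one. The right shuffle commutes with this conjugate and with $\tau$, by adjacency. So it commutes with the left shuffle. Hence $\ell(M)=3$.

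\subsection{Relations of length three}

Let $d\ge2$. If a direction $i$ occurs exactly once in a word, then the word changes the $i$-th coordinate of some point. So a relation of length at most $3$ involves a single direction.

If such relations presented $\Rec_d(M)$, there would be a homomorphism from $\Rec_d(M)$ to the free product of the groups $\Rec^{(i)}(M)$, sending each shuffle to itself. This is impossible, because shuffles with disjoint supports and different directions commute. So $\ell(M)\ge4$, and (a) is proved.

\subsection{Trajectories}

Let $w$ be a relation of length $n$, and let $x\in M$. Joining the successive images of $x$ by segments gives a closed polygon with at most $n$ sides, all parallel to the axes. For almost every $x$, its vertices lie in the interiors of rooms, and then the polygon lies in the interior $U$ of $M$. Call $w$ {\bf contractible} if this polygon is null-homotopic in $U$ for almost every $x$. The contractible relations form a normal subgroup of the free group on the generators.

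If $U$ is not simply connected, some relation is not contractible. Indeed, let a chain $c$ follow an essential loop. Write $\theta(P_0,P_m)T(c)$ as a word, spelling each $\theta$ with shuffles supported in its own rooms. This word is a relation, and it carries the points of $P_0$ around the loop.

\begin{Lem}
Every relation of length at most $4$ is contractible.
\end{Lem}

\begin{proof}
A closed polygon with at most four sides parallel to the axes either retraces itself or bounds a planar rectangle $\Delta$. In the latter case, each side lies in the support of a different letter. It suffices to show that these four supports cover $\Delta$. For then the rooms meeting $\Delta$ lie in $M$ and cover a neighbourhood of $\Delta$, so that $\Delta\subset U$.

Suppose that $z\in\Delta$ lies in none of the supports, and work in the plane of $\Delta$. The support containing the bottom side then lies strictly below $z$. The other three lie strictly above, to the left of, and to the right of $z$. So the point of the bottom side directly under $z$ belongs to the support of exactly one letter. The word moves this point, a contradiction.
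\end{proof}

Thus $\ell(M)>4$ when $U$ is not simply connected. With Proposition \ref{multi}, this proves (b).

For (c), let $M_m\subset\RR^2$ be the union of the squares $\fo i{i+1}\times\fo j{j+1}$ with $i,j$ integers and $|i|+|j|\in\{m,m+1\}$. Its interior is an annulus, in which segments parallel to the axes have length at most $3$. The length of the shortest essential loop tends to infinity with $m$. So for fixed $n$ and large $m$, all relations of length at most $n$ are contractible, and $\ell(M_m)>n$. For $d>2$, use $M_m\times\fo01^{d-2}$. \qed

\section{A refinement for $\Rec_3$}\label{s_jig}

Fix finite $\QQ$-free sets $F_i$ of positive reals, with $1$ in the semigroup generated by each $F_i$. A {\bf tiling} is a partition of $\fo01^d$ into rectangles whose $i$-th sides have lengths in $F_i$. A {\bf flip} is a restricted shuffle of two pieces of a tiling.

We shall use the tower argument of \cite[\S\S5--6]{CL}. In dimension $3$ it requires a way to connect planar tilings while keeping some pieces fixed. The following proposition supplies this.

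\begin{Prop}\label{relative}
Any two tilings of the square are joined by a sequence of flips that moves none of their common pieces.
\end{Prop}

\subsection{Separated bricks}

Write $u\preceq v$ if $v-u$ is a linear combination of $F_i$ with nonnegative integer coefficients. Let $\Lambda_i=\{u:0\preceq u\preceq1\}$. By $\QQ$-freeness, $\Lambda_i$ is a product of finite chains, and hence a lattice. Following lines parallel to $e_i$ shows that the $i$-th sides of the pieces of a tiling have their endpoints in $\Lambda_i$.

Let $d=2$. A {\bf brick} is a rectangle $K=\fo{x_K}{x'_K}\times\fo{y_K}{y'_K}$ with $x_K\prec x'_K$ in $\Lambda_1$ and $y_K\prec y'_K$ in $\Lambda_2$. It is a {\bf tile} if its side lengths lie in $F_1$ and $F_2$ respectively. Every brick can be cut into a grid of tiles.

Say that $K$ is {\bf left of} $K'$ if $x'_K\preceq x_{K'}$, and {\bf below} $K'$ if $y'_K\preceq y_{K'}$. These are strict partial orders, and ``right of'' and ``above'' are their opposites. Two bricks are {\bf separated} if one is left of or below the other. Separated bricks are disjoint.

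\begin{Lem}\label{sep}
The tiles of a tiling are pairwise separated.
\end{Lem}

\begin{proof}
For any functions $\varphi,\psi$, refining the tiling to a grid shows that
\[\sum_K\big(\varphi(x'_K)-\varphi(x_K)\big)\big(\psi(y'_K)-\psi(y_K)\big)=\big(\varphi(1)-\varphi(0)\big)\big(\psi(1)-\psi(0)\big).\]
Suppose that two tiles $K,K'$ are not separated. Let $\varphi$ be the indicator function of $\{u:u\succeq x'_K\text{ or }u\succeq x'_{K'}\}$, and define $\psi$ in the same way. All terms of the sum are nonnegative, and those of $K$ and $K'$ equal $1$. But the right-hand side is $1$.
\end{proof}

The next lemma is a special case of a theorem of Sands, Sauer and Woodrow \cite{SSW}; we include the short proof. The two orders it provides form a sequence pair in the sense of \cite{MFNK}.

\begin{Lem}\label{order}
A family of pairwise separated bricks can be ordered so that each brick is left of or below all later ones. The same holds with ``above'' in place of ``below''.
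\end{Lem}

\begin{proof}
It suffices to find a first brick. Take a minimal family without one. For each member $K$, let $f(K)$ be a first brick of the family with $K$ removed. Then $K$ is the only other member that $f(K)$ is neither left of nor below. So $f$ is a permutation, and $K$ is left of or below $f(K)$.

The steps of a cycle of $f$ cannot all be of the same kind. So some $K$ is left of $f(K)$, while $f(K)$ is below $f^2(K)$. Then $f^2(K)\ne K$, so $f^2(K)$ is left of or below $K$. In the first case $f^2(K)$ is left of $f(K)$, and in the second $f(K)$ is below $K$. Both contradict the choice of $f$. The last assertion is symmetric.
\end{proof}

\begin{Lem}\label{extend}
Every family of pairwise separated tiles is contained in a tiling.
\end{Lem}

\begin{proof}
It suffices to show that, if the family does not cover the square, then some brick is separated from all its members.

For $a\in F_1$ and $c\in F_2$, let $\varphi$ and $\psi$ be the functions giving the coefficient of $a$ and of $c$. They send the members of size $a\times c$ to distinct unit squares in $\fo0{\varphi(1)}\times\fo0{\psi(1)}$. Comparing areas, we can choose $a,c$ so that some unit square is missed. Let $(\xi,\eta)$ be its centre. Every member $K$ then satisfies at least one of
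\[\text{(W) }\varphi(x'_K)<\xi,\quad \text{(E) }\varphi(x_K)>\xi,\quad \text{(S) }\psi(y'_K)<\eta,\quad \text{(N) }\psi(y_K)>\eta.\]

Cut the first order of Lemma \ref{order} just before its first member satisfying neither (W) nor (S), or at the end if there is none. The members before the cut satisfy (W) or (S), and those after it satisfy (E) or (N). Likewise cut the second order so that the members before the cut satisfy (W) or (N), and those after it satisfy (E) or (S).

This gives four classes. The class $\mathcal W$ before both cuts satisfies (W), and the class $\mathcal E$ after both cuts satisfies (E). The class $\mathcal S$ before only the first cut satisfies (S), and the remaining class $\mathcal N$ satisfies (N). Comparing the two orders, every member of $\mathcal W$ is left of every member of $\mathcal E$, and every member of $\mathcal S$ is below every member of $\mathcal N$. Put
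\[x=\bigvee_{K\in\mathcal W}x'_K,\qquad x'=\bigwedge_{K\in\mathcal E}x_K,\qquad y=\bigvee_{K\in\mathcal S}y'_K,\qquad y'=\bigwedge_{K\in\mathcal N}y_K,\]
where an empty join is $0$ and an empty meet is $1$. Then $x\preceq x'$ and $\varphi(x)<\xi<\varphi(x')$, so $x\prec x'$. Similarly $y\prec y'$. The brick $\fo x{x'}\times\fo y{y'}$ is separated from all members.
\end{proof}

\begin{proof}[Proof of Proposition \ref{relative}]
Let $\cT\ne\cT'$ be tilings. We use descending induction on the size of $\cO=\cT\cap\cT'$. The lexicographically least point $(u,v)$ not covered by $\cO$ is the lower left corner of two tiles
\[K=\fo ux\times\fo vy\in\cT,\qquad K'=\fo u{x'}\times\fo v{y'}\in\cT'.\]
By Lemma \ref{sep}, each $O\in\cO$ is separated from both. Call $O$ ordinary if it is left of both, right of both, below both, or above both. A tile that is not ordinary is either right of $K$ and above $K'$ (first kind), or right of $K'$ and above $K$ (second kind).

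The two kinds cannot both occur. Indeed, two such tiles would be separated. If one were left of the other, the latter would be right of both $K$ and $K'$. If one were below the other, the latter would be above both. By symmetry, assume that there is no tile of the second kind. Then each of the bricks
\[B=\fo ux\times\fo v{y\vee y'},\qquad B'=\fo u{x\vee x'}\times\fo v{y'}\]
is separated from every member of $\cO$.

Let $K''=\fo ux\times\fo v{y'}$. If $y\ne y'$, then $B$ splits into two tiles in two ways. One way contains $K$, the other contains $K''$, and they differ by a flip. By Lemma \ref{extend}, there are therefore tilings $\cT_1\supset\cO\cup\{K\}$ and $\cT_2\supset\cO\cup\{K''\}$ that differ by a flip in $B$. If $y=y'$, take $\cT_1=\cT_2=\cT$.

In the same way, $B'$ gives tilings $\cT_3\supset\cO\cup\{K''\}$ and $\cT_4\supset\cO\cup\{K'\}$ that are equal or differ by a flip in $B'$. The induction hypothesis applies to $(\cT,\cT_1)$, $(\cT_2,\cT_3)$ and $(\cT_4,\cT')$.
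\end{proof}

\subsection{Proof of Theorem \ref{jigsaw}}

We treat $d=3$; the lower dimensions follow by taking a product with a cube. Let $F_i$ be the set of lengths of the $i$-th sides in $\cP$. Let $\cG$ be the tiling that is a grid with nondecreasing lengths in each direction. We first show that every tiling is joined to $\cG$ by flips.

Call a piece {\bf grounded} if all pieces underneath it have the same horizontal projection as it has. Suppose that some piece is not grounded, and let $w>0$ be the least height of the bottom of such a piece. The horizontal sections just below and just above $w$ are tilings $\cT^-$ and $\cT^+$ of the square.

Over each tile of $\cT^-\smallsetminus\cT^+$ stands a tower of pieces of total height exactly $w$. By $\QQ$-freeness, all these towers contain the same number of pieces of each height. Use vertical flips to sort them into the same order. A flip of the bases of two such towers can now be performed level by level.

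By Proposition \ref{relative}, we can thus change $\cT^-$ into $\cT^+$ while moving only these towers. Grounded pieces remain grounded, and all pieces with bottom at height $w$ become grounded. After finitely many repetitions, the tiling consists of towers of height $1$. Sorting them and applying Proposition \ref{relative} once more, we reach $\cG$.

Let $g$ and $h$ be products of flips taking $\cP$ and $f(\cP)$ to $\cG$. Then $hfg^{-1}$ permutes the cells of $\cG$ by translations. The cells of a given size form a rectangular block, so every permutation of them is a product of flips. Since the inverse of a flip is a flip, this gives the required expression for $f$. \qed

\begin{Rem}
The statement $(S_2)$ proposed in \cite[Definition 6.7]{CL} as a step towards $d=3$ asks for flip connectivity in an arbitrary planar multirectangle. It is false in that generality. Take $b<a$ and $c<d'$, with $a/b$ and $c/d'$ irrational, and consider the ring
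\[\big(\fo0{a+b}\times\fo0{c+d'}\big)\smallsetminus\big(\fo ba\times\fo c{d'}\big).\]
It has two mirror-image pinwheel partitions, each made of two rectangles of size $a\times c$ and two of size $b\times d'$. Neither admits a flip. So it matters in Proposition \ref{relative} that the fixed pieces complete the region to a tiling of the square.
\end{Rem}

\begin{Rem}\label{keller}
Mackey \cite{Mackey} found $256$ words in $\{0,1,2,3\}^8$ such that any two differ in at least two positions, and differ by exactly $2$ in at least one. Take an irrational $a$ between $0$ and $1$, and replace $0,1,2,3$ with $\fo0a$, $\fo0{1-a}$, $\fo a1$, $\fo{1-a}1$ respectively.

The resulting rectangles are disjoint and have distinct sizes. So each of the $2^8$ possible sizes occurs once, the total volume is $1$, and they form a setwise $\QQ$-free partition $\cP$ of the cube. No two of them are consecutive. Translating each to the cell of the same size in a grid therefore defines an element $f\neq1$ for which Theorem \ref{jigsaw} fails. A product with a cube gives the same conclusion for all $d\ge8$.
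\end{Rem}

\end{document}
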